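\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{fac}{Fact}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Asymptotically sharp bounds on the number of edges\\ of diameter-$k$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_k(n)$ be the largest size of an $n$-vertex graph of diameter $k$ from which no edge can be removed without increasing the diameter. Krishnamoorthy and Nandakumar (1981) conjectured that $f_k(n)=\frac{n^2}{4(k-1)}+o(n^2)$ for every $k\ge3$, and Wang, Zhang and Zhu (2024) proved that $f_k(n)\le\frac{n^2}{2k}+o(n^2)$. We disprove the conjecture for every $k\ge26$. For these $k$ and all sufficiently large $n$, we show that
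\[
f_k(n)=\Big(1+\Theta\Big(\frac1{\log k}\Big)\Big)\frac{n^2}{4k}.
\]
This determines the leading constant and the order of the second term as $k\to\infty$. We also prove that $f_k(n)\le\frac{2n^2}{4k+1}+o(n^2)$, which improves the known upper bound for every $k\ge3$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $e(G)$ for the number of edges of $G$, and $d_G(x,y)$ or $d(x,y)$ for the distance between $x$ and $y$, which is infinite if no path joins them. A \emph{geodesic} is a shortest path between its ends, and $xPy$ is the subpath of a path $P$ between $x$ and $y$. A graph $G$ of diameter $k$ is \emph{diameter-$k$-critical} if $G-e$ has larger diameter for every edge $e$. Let $f_k(n)$ be the maximum number of edges of such a graph on $n$ vertices. In terms $o(n^2)$, the diameter $k$ is fixed and $n\to\infty$.

The case $k=2$ is the subject of the Murty--Simon Conjecture (see \cite{CH,P}), according to which $f_2(n)=\lfloor n^2/4\rfloor$ and only the balanced complete bipartite graph is extremal. After estimates by Plesn\'ik \cite{P}, Caccetta and H\"aggkvist \cite{CH} and Fan \cite{F}, it was confirmed for large $n$ by F\"uredi \cite{Fu} in 1992. A proof for all $n$ was presented by Das and Fox \cite{DF} in 2026.

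For $k\ge3$, even the asymptotic value of $f_k(n)$ is unknown. In 1981, Krishnamoorthy and Nandakumar \cite{KN} refuted a conjecture from \cite{CH} with the following graph. Start from $b$ disjoint paths on $k-1$ vertices each. Add one vertex adjacent to the first vertices of all the paths, and $n-1-(k-1)b$ vertices adjacent to all the last vertices. They conjectured that this graph is extremal for the best choice of $b$, which is about $\frac{n}{2(k-1)}$. The asymptotic form of their conjecture is as follows.

\begin{conj}[Krishnamoorthy and Nandakumar \cite{KN}]\label{KNconj}
For every $k\ge3$, $f_k(n)=\frac{n^2}{4(k-1)}+o(n^2)$.
\end{conj}

Loh and Ma \cite{LM} showed that $f_k(n)\le\frac{3n^2}{k}$ and $f_3(n)\le\frac{n^2}{6}+o(n^2)$. To our knowledge, the best general upper bound so far is the following, which exceeds the conjectured value by a factor tending to $2$.

\begin{thm}[Wang, Zhang and Zhu \cite{WZZ}]\label{old}
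For every $k\ge3$, $f_k(n)\le\frac{n^2}{2k}+o(n^2)$.
\end{thm}

In this paper, we remove this factor. Put
\[
h_k=\sum_{r=1}^{k-1}\frac1{2r+1}=\frac12\ln k+O(1).
\]

\begin{thm}\label{upper}
If $k\ge3$ and $G$ is a diameter-$k$-critical graph on $n$ vertices, then
\[
e(G)\le\Big(1+\frac3{h_k}\Big)\frac{n^2}{4k}+n^{3/2}.
\]
\end{thm}

Conjecture \ref{KNconj} predicts that the term $3/h_k$ can be replaced by $1/(k-1)$. We show that the conjecture is false, and that a term of order $1/\log k$ is necessary.

\begin{thm}\label{lower}
Let $k\ge26$ and $\gamma_k=\max\big\{\frac{21}5,\frac{3k}{8\log_2(k+2)}\big\}$. Then, for all sufficiently large $n$,
\[
f_k(n)\ge\frac{n^2}{4k-\gamma_k}-O_k(n).
\]
In particular, Conjecture \ref{KNconj} fails for every $k\ge26$.
\end{thm}

The two theorems immediately give the following.

\begin{cor}\label{main}
There are absolute constants $c_1,c_2>0$ such that, for every $k\ge26$ and all $n\ge n_0(k)$,
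\[
\frac{n^2}{4k}+\frac{c_1n^2}{k\log k}\le f_k(n)\le\frac{n^2}{4k}+\frac{c_2n^2}{k\log k}.
\]
\end{cor}

Theorem \ref{upper} is stronger than Theorem \ref{old} only when $h_k>3$, that is, for $k$ beyond about $420$. A separate argument gives a smaller improvement in the whole range. For $k=3$, it lowers the constant $\frac16$ of Loh and Ma to $\frac2{13}$.

\begin{thm}\label{allk}
For every $k\ge3$, $f_k(n)\le\frac{2n^2}{4k+1}+o(n^2)$.
\end{thm}

Throughout, an edge is \emph{forced} for a pair $\{x,y\}$ if it lies on every shortest $(x,y)$-path. This is a variant of the notion of associated edges and pairs in \cite{LM,WZZ}. Counting such pairs is also the basis of the upper bounds in \cite{Fu,LM,WZZ}.

The paper is organized as follows. Section 2 contains the construction for Theorem \ref{lower}. Section 3 gives two lemmas on forced edges. Theorems \ref{upper} and \ref{allk} are proved in Sections 4 and 5, respectively.

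\section{Diameter-$k$-critical graphs with more than $\frac{n^2}{4(k-1)}$ edges}

We first show that it is enough to construct a graph with many forced edges, since the diameter can be corrected with boundedly many extra vertices. Given a partition of $V(F)$ into nonempty classes, the \emph{quotient} of $F$ is the graph on the classes in which two classes are adjacent if $F$ has an edge between them.

\begin{lem}\label{completion}
Let $k\ge3$, and let $V(F)$ be partitioned into $t$ nonempty classes. Let $\mathcal W$ be a nonempty family of pairs of classes. Suppose that, for each $\{X,Y\}\in\mathcal W$, the classes $X,Y$ have distance at least $k$ in the quotient, and $d_F(x,y)=k$ for all $x\in X$, $y\in Y$. Call these pairs $\{x,y\}$ \emph{special}.

Then some diameter-$k$-critical graph on $|V(F)|+C$ vertices contains every edge that is forced in $F$ for a special pair. Here $C$ depends only on $k$, $t$ and $|\mathcal W|$.
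\end{lem}

\begin{proof}
Let $r=\lfloor(k-1)/2\rfloor\ge1$. For each class $X$, add a path on $r$ new vertices, join its first vertex to all of $X$, and call its last vertex $z_X$. Then proceed according to the parity of $k$.
\begin{itemize}
\item If $k$ is odd, join $z_X$ to $z_Y$ whenever $X\ne Y$ and $\{X,Y\}\notin\mathcal W$. Add one \emph{central} vertex adjacent to every $z_X$.
\item If $k$ is even, add a \emph{central} vertex adjacent to $z_X$ and $z_Y$ for each $\{X,Y\}\notin\mathcal W$, allowing $X=Y$. Make the central vertices pairwise adjacent.
\end{itemize}
Call the resulting graph $F'$. For $X\ne Y$, the distance between $z_X$ and $z_Y$ in $F'-V(F)$ is $k-2r+1$ if $\{X,Y\}\in\mathcal W$, and $k-2r$ otherwise.

We check that $F'$ has diameter at most $k$. Two vertices of $F$ either form a special pair or are joined through new vertices by a path of length at most $k$. A vertex on one of the added paths is within distance $(r-1)+(k-2r+1)+r=k$ of every noncentral vertex. A central vertex is within distance $r+2\le k$ of every vertex.

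Next let $\{x,y\}$ be special, and let $P$ be an $(x,y)$-path of length at most $k$ in $F'$. We claim that $P\subseteq F$. Split $P$ into edges of $F$ and \emph{excursions}, that is, subpaths with both ends in $V(F)$ and a nonempty interior of new vertices. An excursion between different classes has length at least $k$, so it would be all of $P$. But then its ends would form a special pair, and its length would be at least $k+1$. Hence every excursion starts and ends in the same class. The edges of $F$ on $P$ therefore give a walk in the quotient from the class of $x$ to the class of $y$. There are at least $k$ such edges, so $P$ has no excursion.

In particular, $F'$ has diameter exactly $k$. Take an edge-minimal spanning subgraph of $F'$ of diameter $k$. It is diameter-$k$-critical, and by the claim it contains every edge that is forced in $F$ for a special pair.
\end{proof}

Our graphs consist of many disjoint paths on $k$ vertices, all attached at one end to a large set $S$. Edges between vertices at the same distance from $S$ do not affect the geodesics that start in $S$. We add a few such edges so that geodesics from the far ends of some paths branch repeatedly. This allows dense bipartite graphs of forced edges at many different distances from $S$. The branching is described by the following data.

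Write $[k]=\{1,\dots,k\}$ and $\dist(\ell,R)=\min_{r\in R}|\ell-r|$. A \emph{$k$-scheme with $c$ columns} consists of integers $k-1=\tau_1>\tau_2>\dots>\tau_c\ge0$ and nonempty sets $R_1,\dots,R_c\subseteq[k]$ such that $R_1=\{k\}$ and
\begin{equation}\label{scheme}
\dist(r,R_i)=\tau_i-\tau_{i+1}-1\qquad\text{for all $1\le i<c$ and $r\in R_{i+1}$.}
\end{equation}
A level $\ell\in[k]$ is \emph{reached} if $\dist(\ell,R_i)=\tau_i$ for some $i$.

\begin{prop}\label{construction}
Let $k\ge3$, and let $L$ be the set of levels reached by a $k$-scheme with $c$ columns. Then, for all sufficiently large $n$,
\[
f_k(n)\ge\frac{n^2}{4k-|L|/c}-O_k(n).
\]
\end{prop}

\begin{proof}
Let $\Gamma$ be the graph on $[c]\times[k]$ formed by the paths $(i,1)(i,2)\cdots(i,k)$ for $i\in[c]$ and the edges $(i,r)(i+1,r)$ for $i<c$ and $r\in R_{i+1}$. Put $w=(1,k)$. We claim that
\begin{equation}\label{distance}
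d_\Gamma\big(w,(i,\ell)\big)=k-1-\tau_i+\dist(\ell,R_i).
\end{equation}
The right side vanishes at $w$ and changes by at most $1$ along each edge of the $c$ paths. By \eqref{scheme}, it increases by exactly $1$ from $(i,r)$ to $(i+1,r)$ when $r\in R_{i+1}$. Moreover, each $(i,\ell)\ne w$ has a neighbor at which it is smaller: move towards the nearest element of $R_i$ if $\ell\notin R_i$, and to $(i-1,\ell)$ otherwise. This proves \eqref{distance}. So for each $\ell\in L$ we can fix $i(\ell)$ with $d_\Gamma(w,(i(\ell),\ell))=k-1$.

For positive integers $s,a,b$, define a graph $F$ as follows.
\begin{itemize}
\item Take $b$ disjoint copies of $\Gamma$, and let $B_{i,\ell}$ be the set of copies of $(i,\ell)$.
\item Take $a$ further disjoint paths on $k$ vertices, and let $A_\ell$ be the set of their $\ell$-th vertices.
\item Add a set $S$ of $s$ vertices, each adjacent to all of $A_1\cup B_{1,1}\cup\dots\cup B_{c,1}$.
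\item For each $\ell\in L$, add all edges between $A_\ell$ and $B_{i(\ell),\ell}$.
\end{itemize}
We apply Lemma \ref{completion} with the classes $S$, $A_\ell$, $B_{i,\ell}$. The family $\mathcal W$ consists of two kinds of pairs.

\smallskip
\emph{The pairs $\{S,A_k\}$ and $\{S,B_{i,k}\}$ for $i\in[c]$.}
Give $S$ level $0$, and give $A_\ell$ and $B_{i,\ell}$ level $\ell$. Each edge changes the level by at most $1$, so these pairs have distance at least $k$ in the quotient. A path of length $k$ from $S$ to level $k$ must go up at every step. Hence each vertex of $S$ is joined to each vertex of level $k$ by exactly one such path. All $s(a+cb)$ edges at $S$ lie on these paths, so all are forced for special pairs.

\smallskip
\emph{The pairs $\{B_{1,k},A_\ell\}$ for $\ell\in L$.}
Define a function $g$ by $g=\min\{k,d_\Gamma(w,(i,j))\}$ on $B_{i,j}$, and $g=k$ on $S$ and on every $A_j$. We have $g\ge k-1$ on each $B_{i,1}$ and $g=k-1$ on each $B_{i(\ell),\ell}$. So $g$ changes by at most $1$ along every edge of $F$. Since $g$ is constant on classes, these pairs also have distance at least $k$ in the quotient.

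Let $x\in B_{1,k}$ and $y\in A_\ell$ with $\ell\in L$, and let $x'$ be the vertex of $B_{i(\ell),\ell}$ in the same copy of $\Gamma$ as $x$. There is an $(x,y)$-path of length $k$ ending with $x'y$. Along any $(x,y)$-path of length $k$, the function $g$ increases at every step. All vertices before $y$ then have $g<k$, so they lie in the copy of $\Gamma$ containing $x$. The only neighbor of $y$ in that copy is $x'$. Thus $x'y$ is forced for $\{x,y\}$. As $x$, $y$ and $\ell$ vary, we obtain $|L|ab$ further forced edges.

\smallskip
Put $K=k-\frac{|L|}{4c}\ge\frac{3k}4$, and choose
\[
b=\Big\lfloor\frac{n}{4cK}\Big\rfloor,\qquad a=cb,\qquad s=n-C-2ka,
\]
where $C=O_k(1)$ is given by Lemma \ref{completion}. Since $2ka\le2n/3$, these numbers are positive for large $n$. We obtain a diameter-$k$-critical graph on $n$ vertices whose number of edges is at least
\[
2as+\frac{|L|}{c}a^2=2an-4Ka^2-2aC=\frac{n^2}{4K}-O_k(n).\qedhere
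\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For $k\ge26$, the following table gives a $k$-scheme with $5$ columns that reaches $21$ levels.
\[
\begin{array}{c|c|l|l}
i&\tau_i&R_i&\text{levels $\ell$ with }\dist(\ell,R_i)=\tau_i\\ \hline
1&k-1&k&1\\
2&12&14&2,26\\
3&5&8,20&3,13,15,25\\
4&2&6,10,18,22&4,8,12,16,20,24\\
5&0&5,7,9,11,17,19,21,23&5,7,9,11,17,19,21,23
\end{array}
\]

For a second scheme, let $c=\lfloor\log_2(k+2)\rfloor$. Let $\mathcal I_2$ consist of the single integer interval $[2,2^c-2]\subseteq[k]$. For $2\le i<c$, obtain $\mathcal I_{i+1}$ by deleting the two ends and the midpoint of each interval of $\mathcal I_i$, which splits that interval in two. Then $\mathcal I_i$ consists of $2^{i-2}$ disjoint intervals of radius $\tau_i=2^{c+1-i}-2$. Let $R_i$ be the set of their midpoints, and put $R_1=\{k\}$ and $\tau_1=k-1$.

Condition \eqref{scheme} holds for $i=1$, because $R_2=\{2^{c-1}\}$ and $k-2^{c-1}=\tau_1-\tau_2-1$. Let $i\ge2$. For a point in an interval of $\mathcal I_i$, the nearest element of $R_i$ is the midpoint of that interval. So, if $i<c$, each $r\in R_{i+1}$ has $\dist(r,R_i)=\tau_{i+1}+1=\tau_i-\tau_{i+1}-1$, as required.

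The level $1$ and the ends of all the intervals are reached. Different intervals have no end in common, and only the intervals of $\mathcal I_c$ are single points. As $2^{c+1}\ge k+3$, we get
\[
|L|\ge1+\sum_{i=2}^{c-1}2^{i-1}+2^{c-2}=3\cdot2^{c-2}-1>\frac{3k}8.
\]
The theorem follows by applying Proposition \ref{construction} to both schemes.
\end{proof}

\section{Two lemmas on forced edges}

In this section, $G$ is any connected graph on $n$ vertices. We use the following properties repeatedly.

\begin{fac}\label{basic}
\textup{(i)} If $e$ is forced for the ends of a geodesic $P$, then $e$ is forced for the ends of each subpath of $P$ that contains it.

\textup{(ii)} At most one edge at $x$ is forced for $\{x,y\}$. If $xx'$ is such an edge, then $d(z,y)\ge d(x,y)$ for each neighbor $z\ne x'$ of $x$, and every edge forced for $\{x',y\}$ is forced for $\{x,y\}$.
\end{fac}

For (i), note that replacing the subpath by another geodesic with the same ends gives a geodesic. Part (ii) holds because every shortest $(x,y)$-path starts with $xx'$ and continues with a shortest $(x',y)$-path.

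A \emph{branch} is a geodesic $B=vz_1\cdots z_\ell$ with $\ell\ge1$ whose first edge $vz_1$ is forced for $\{v,z_\ell\}$. Its \emph{root} is $v$, its \emph{body} is $\{z_1,\dots,z_\ell\}$, and its length is $\ell(B)=\ell$. By Fact \ref{basic}, branches with the same root and different first edges have disjoint bodies. The next lemma is the source of the logarithm in Theorem \ref{upper}.

\begin{lem}\label{harmonic}
Let $P$ be a geodesic, and let $\mathcal B$ be a family of branches whose roots lie on $P$ and whose first edges are not edges of $P$. Suppose that members of $\mathcal B$ with the same root have different first edges. Then
\[
\sum_{B\in\mathcal B}\ \sum_{r=1}^{\ell(B)}\frac1{2r+1}\le n.
\]
\end{lem}

\begin{proof}
Write $P=x_1x_2\cdots x_p$. Fix a vertex $w$, and put $\rho(i)=d(x_i,w)$. Let $I$ be the set of indices $i$ such that $w$ lies in the body of a member of $\mathcal B$ with root $x_i$. For $i\in I$ this member is unique, and its first edge is forced for $\{x_i,w\}$. As that edge is not on $P$, Fact \ref{basic}(ii) gives $\rho(i\pm1)\ge\rho(i)$ whenever these indices exist.

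Suppose that $I\neq\emptyset$. Let $s=\min I$, $t=\max I$ and $j\in I$. As we move along $P$ away from $x_j$, each step increases $\rho$ by at most $1$, and a step arriving at an index in $I$ does not increase it. Therefore
\[
\rho(t)\le\rho(j)+(t-j)-|I\cap(j,t]|,\qquad
\rho(s)\le\rho(j)+(j-s)-|I\cap[s,j)|.
\]
Since $P$ is a geodesic, $\rho(s)+\rho(t)\ge t-s$. Adding the two inequalities gives $|I|\le2\rho(j)+1$. This holds for all $j\in I$, so
\[
\sum_{j\in I}\frac1{2d(x_j,w)+1}\le1.
\]
Now sum over $w$. The body of $B$ has exactly one vertex at each distance $1,\dots,\ell(B)$ from its root, and the lemma follows.
\end{proof}

The second lemma is needed only for Theorem \ref{allk}. It is essentially Lemma 3 of Wang, Zhang and Zhu \cite{WZZ}, which builds on \cite{Fu,LM}. We include a short proof, based like theirs on the $(6,3)$ theorem. We use that theorem in the following standard form.

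\begin{thm}[Ruzsa and Szemer\'edi \cite{RS}]\label{RSz}
An $n$-vertex graph in which every edge lies in exactly one triangle has $o(n^2)$ edges.
\end{thm}

\begin{lem}\label{sparsify}
If $G$ has diameter $k$, then there is a set $Z$ of $o(n^2)$ edges such that, for every pair of vertices, at most one edge outside $Z$ is forced for it in $G$.
\end{lem}

\begin{proof}
Call two distinct edges \emph{linked} if both are forced for some pair. Take a maximal family $\mathcal M$ of pairs of linked edges such that no edge is used twice, and let $Z$ be the set of edges used. No two edges outside $Z$ are linked, so it suffices to show that $|\mathcal M|=o(n^2)$.

By Fact \ref{basic}(i), for each $\{e,e'\}\in\mathcal M$ we can fix a geodesic $xa\cdots y$ with first edge $e=xa$ and last edge $e'$, both forced for $\{x,y\}$. Fix $i\in\{2,\dots,k\}$, and consider the members of $\mathcal M$ whose geodesic has length $i$. Form a tripartite graph $H$ on three copies of $V(G)$ by inserting the triangle $(x,a,y)$ for each of these members.

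Each side of this triangle determines the member. Indeed, $(x,a)$ gives $e$. The side $(x,y)$ gives $e$ as the edge at $x$ forced for $\{x,y\}$, and $(a,y)$ gives $e'$ as the edge at $y$ forced for $\{a,y\}$. So the inserted triangles are edge-disjoint.

Now let $(x,a,y)$ be any triangle of $H$. Then $xa\in E(G)$, $d(a,y)=i-1$ and $d(x,y)=i$, so some shortest $(x,y)$-path starts with $xa$. If $(x,a',y)$ is the inserted triangle containing $(x,y)$, then $xa'$ is forced for $\{x,y\}$, and hence $a=a'$. Thus every edge of $H$ lies in exactly one triangle. Applying Theorem \ref{RSz} for each $i$ gives $|\mathcal M|=o(n^2)$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

From now on, $G$ is a diameter-$k$-critical graph on $n$ vertices, with $k\ge3$. For each edge $e$, choose two vertices at distance greater than $k$ in $G-e$, and let $P_e$ be a geodesic between them in $G$. Then $e$ is forced for the ends of $P_e$. Let $E^*$ be the set of edges that lie in a triangle or a $4$-cycle.

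\begin{lem}\label{long}
If $e\in E^*$, then $P_e$ has length $k-1$ or $k$. If $e$ lies in a triangle, then $P_e$ has length $k$. Moreover, $e(G)\le|E^*|+\frac12n^{3/2}$.
\end{lem}

\begin{proof}
Suppose that $e$ lies in a cycle of length $g$. Replacing $e$ in $P_e$ by the rest of the cycle gives a walk in $G-e$ that is longer by $g-2$, and this walk has length at least $k+1$. This proves the first two statements.

The edges outside $E^*$ form a graph $H$ with no cycle of length $3$ or $4$. Each pair of vertices is joined in $H$ by at most one path of length at most $2$, so $\sum_v\deg_H(v)^2\le n(n-1)$. By the Cauchy--Schwarz inequality, $e(H)\le\frac12n^{3/2}$.
\end{proof}

We will build a digraph with $k|E^*|$ arcs and few directed walks of length $2$. Such a digraph cannot have many more than $n^2/4$ arcs, by the following adaptation of the usual degree-sum proof of Mantel's theorem.

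\begin{lem}\label{mantel}
Let $D$ be a digraph with $n$ vertices and $m$ arcs, where opposite arcs are allowed but repeated arcs are not. Let $W=\sum_x\deg^-(x)\deg^+(x)$. Then $4m^2/n\le mn+3W$.
\end{lem}

\begin{proof}
Since $W$ is the number of directed walks of length $2$,
\begin{align*}
\sum_x\big(\deg^+(x)^2+\deg^-(x)^2\big)&=\sum_{v\to x}\big(\deg^+(v)+\deg^-(x)\big)\\
&\le\sum_{v\to x}\big(n+|N^+(v)\cap N^-(x)|\big)\le mn+W.
\end{align*}
Hence $4m^2/n\le\sum_x(\deg^+(x)+\deg^-(x))^2\le mn+3W$.
\end{proof}

For each $e\in E^*$, choose a subpath $Q_e$ of $P_e$ that contains $e$ and has exactly $k$ vertices. Write
\[
Q_e=x_a\cdots x_1y_1\cdots y_b,\qquad e=x_1y_1,\qquad a+b=k.
\]
By Fact \ref{basic}(i), both $y_1x_1\cdots x_a$ and $x_1y_1\cdots y_b$ are branches. Call them the \emph{chosen branches} of $e$. They have different roots, and each has length at most $k-1$.

Let $D$ be the digraph on $V(G)$ with an arc from the root of each chosen branch to every vertex of its body. Chosen branches with the same root have different first edges, and hence disjoint bodies. So no arc is produced twice. Each $e\in E^*$ produces exactly one arc into each vertex of $Q_e$. With the notation of Lemma \ref{mantel}, this gives
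\begin{equation}\label{mW}
m=k|E^*|,\qquad W=\sum_{e\in E^*}\ \sum_{x\in V(Q_e)}\deg^+(x).
\end{equation}

\begin{lem}\label{walks}
$W\le m\big(\frac n{h_k}+k\big)$.
\end{lem}

\begin{proof}
Fix $e\in E^*$. The inner sum in \eqref{mW} is the total length of the chosen branches rooted on $Q_e$. Those whose first edge is one of the $k-1$ edges of $Q_e$ have total length at most $k(k-1)$. Let $\mathcal B$ consist of the others. As $1/(2r+1)$ is decreasing and $\ell(B)\le k-1$, each $B\in\mathcal B$ satisfies
\[
\sum_{r=1}^{\ell(B)}\frac1{2r+1}\ge\frac{\ell(B)}{k-1}\,h_k.
\]
By Lemma \ref{harmonic}, the total length of $\mathcal B$ is at most $(k-1)n/h_k$. So the inner sum in \eqref{mW} is at most $k(n/h_k+k)$, and we sum over $e$.
\end{proof}

Lemmas \ref{mantel} and \ref{walks} give $m\le\frac{n^2}4+\frac{3n}4\big(\frac n{h_k}+k\big)$. By \eqref{mW} and Lemma \ref{long},
\[
e(G)\le\Big(1+\frac3{h_k}\Big)\frac{n^2}{4k}+\frac{3n}4+\frac12n^{3/2}.
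\]
Since $n\ge k+1\ge4$, we have $\frac{3n}4\le\frac12n^{3/2}$, and Theorem \ref{upper} follows.\qed

\section{Proof of Theorem \ref{allk}}

As in \cite{WZZ}, we assign at least $k-1$ pairs of vertices to almost every edge. The improvement comes from a better lower bound on the number of pairs left unassigned.

Keep $P_e$ and $E^*$ from Section 4, and take $Z$ from Lemma \ref{sparsify}. Let $G_0$ be the spanning subgraph of $G$ with edge set $E^*\setminus Z$. Then $e(G)=e(G_0)+o(n^2)$, and
\begin{equation}\label{one}
\text{no pair of vertices has two forced edges that belong to $G_0$.}
\end{equation}
In this section, $N(v)$ and $\deg(v)$ refer to $G_0$, while distances, geodesics and forced edges refer to $G$.

Call $e\in E(G_0)$ \emph{short} if $P_e$ has length $k-1$, and \emph{long} if $P_e$ has length $k$. By Lemma \ref{long}, a short edge lies in no triangle of $G$. Let $E_1$ and $E_2$ be the sets of short and long edges $e$, respectively, that are end edges of $P_e$. Let $E_3$ consist of the remaining edges of $G_0$. Put $m_i=|E_i|$ and $m=e(G_0)=m_1+m_2+m_3$. We may assume that $m>0$.

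For $e=vu\in E_1\cup E_2$, write $v\to u$ if $v$ is an end of $P_e$. Define
\[
p(v)=|\{u: vu\in E_1,\ v\to u\}|,\qquad
U(w)=\{u: uw\in E_2,\ u\to w\}.
\]
For $vu\in E(G_0)$, let $T(v,u)$ be the set of vertices other than $u$ in the component of $P_{vu}-vu$ that contains $u$. The edge $vu$ is forced for $\{v,x\}$ whenever $x\in T(v,u)$. So for fixed $v$, the sets $T(v,u)$ are pairwise disjoint.

An edge $e\in E(G_0)$ \emph{owns} all pairs with one vertex in each component of $P_e-e$, except that a long edge does not own the pair of its two ends. An edge is forced for every pair that it owns, so by \eqref{one} no pair has two owners. If $v\to u$, then $vu$ owns exactly $k-1$ pairs, and all of them contain $v$. A long edge of $E_3$ owns at least $2(k-1)-1\ge k$ pairs. A short edge of $E_3$ can exist only if $k\ge4$, and it owns at least $2(k-2)\ge k$ pairs.

Let $\Phi(w)$ consist of $w$ and all vertices $x\neq w$ such that $\{w,x\}$ has no owner. Counting ordered pairs of vertices gives
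\begin{equation}\label{count}
n^2\ge2(k-1)m+2m_3+\sum_w|\Phi(w)|.
\end{equation}

\begin{lem}\label{free}
For every vertex $w$ and every $v\in N(w)$, we have $|\Phi(w)|\ge\deg(v)+p(v)-1+\sigma(v,w)$, where
\[
\sigma(v,w)=|U(w)\setminus N(v)|+\sum_{u\in U(w)\cap N(v)}|T(v,u)|.
\]
\end{lem}

\begin{proof}
We find four subsets of $\Phi(w)$.

(a) \emph{The set $N(v)$.} Let $x\in N(v)\setminus\{w\}$. If $wx\in E(G)$, then only a short edge $wx$ could own $\{w,x\}$, but $wx$ lies in a triangle. Otherwise $wvx$ is a geodesic. If one of its edges is forced for $\{w,x\}$, then both are, contrary to \eqref{one}.

(b) \emph{The set $U(w)\setminus N(v)$.} For $u\in U(w)$, the only edge forced for $\{u,w\}$ is the long edge $uw$, which does not own this pair.

(c) \emph{The sets $T(v,u)$ for $u\in U(w)\cap N(v)$.} Let $x\in T(v,u)$. By Fact \ref{basic}(ii), $d(w,x)\ge d(v,x)=d(u,x)+1\ge2$. So $wu$ followed by $uP_{vu}x$ is a geodesic, and an owner $e$ of $\{w,x\}$ must lie on it. We have $e\ne wu$, since all pairs owned by $wu$ contain $u$. By Fact \ref{basic}, $e$ is then forced for $\{u,x\}$, and hence for $\{v,x\}$. As $vu$ is also forced for $\{v,x\}$, this contradicts \eqref{one}.

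(d) \emph{The third vertex $x$ of $P_{vu}=vux\cdots$, for each $vu\in E_1$ with $v\to u$ and $u\ne w$.} Since $P_{vu}$ has length $k-1$ and its ends have distance greater than $k$ in $G-vu$, we have $d_{G-vu}(v,x)\ge4$. A $(w,x)$-path of length at most $2$ would avoid $vu$, because $w,x\notin\{v,u\}$. Together with $vw$, it would give $d_{G-vu}(v,x)\le3$. Hence $wvux$ is a geodesic, and we check that none of its edges owns $\{w,x\}$. The edge $ux$ is not in $G_0$, by \eqref{one} applied to $\{v,x\}$. The edge $vu$ owns only pairs containing $v$. Finally, if $wv$ were forced for $\{w,x\}$, then $vu$ would be too by Fact \ref{basic}(ii), contrary to \eqref{one}.

The vertices in (c) and (d) have distance at least $2$ from both $v$ and $w$, so they do not occur in (a) or (b). The edges $vu$ in (c) lie in triangles and are long, while those in (d) are short. As the sets $T(v,u)$ are disjoint, no vertex is counted twice. Since (d) gives at least $p(v)-1$ vertices, the lemma follows.
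\end{proof}

\begin{lem}\label{average}
$\sum_w|\Phi(w)|\ge2m+\frac12(m_1+m_2-m_3)-n$.
\end{lem}

\begin{proof}
We average Lemma \ref{free} over $v\in N(w)$ and sum over $w$. Isolated vertices of $G_0$ are omitted from all sums and products below.

First consider the $2m$ numbers $(\deg(v)+p(v))/\deg(w)$, one for each ordered pair $(w,v)$ of vertices adjacent in $G_0$. Since $1+\theta\ge2^\theta$ for $0\le\theta\le1$, their product is
\[
\prod_v\Big(1+\frac{p(v)}{\deg(v)}\Big)^{\deg(v)}\ge\prod_v2^{p(v)}=2^{m_1}.
\]
By the AM--GM inequality,
\begin{equation}\label{first}
\sum_w\sum_{v\in N(w)}\frac{\deg(v)+p(v)}{\deg(w)}\ge2m\cdot2^{m_1/(2m)}\ge2m+m_1\ln2\ge2m+\frac{m_1}2.
\end{equation}

Next fix $w$. Let $q=|U(w)|$, let $s$ be the number of edges of $E_1$ at $w$, and let $t=\deg(w)-s\ge q$. If $u,v\in U(w)$ are adjacent in $G_0$, then $uv$ lies in a triangle and is long, so $|T(v,u)|+|T(u,v)|=k-1\ge2$. Every other ordered pair $(v,u)\in U(w)^2$, including those with $u=v$, is counted in $|U(w)\setminus N(v)|$. Hence $\sum_{v\in U(w)}\sigma(v,w)\ge q^2$. If $vw\in E_1$, then $vw$ lies in no triangle, so $\sigma(v,w)=q$. Therefore
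\[
\sum_{v\in N(w)}\frac{\sigma(v,w)}{\deg(w)}\ge q\cdot\frac{q+s}{t+s}\ge q-\frac t4.
\]
The last step is trivial if $t=0$. Otherwise it follows from $\frac{q+s}{t+s}\ge\frac qt$ and $(q-\frac t2)^2\ge0$. Over all $w$, the values of $q$ sum to $m_2$ and the values of $t$ sum to $2(m_2+m_3)$. Thus
\begin{equation}\label{second}
\sum_w\sum_{v\in N(w)}\frac{\sigma(v,w)}{\deg(w)}\ge\frac{m_2-m_3}2.
\end{equation}
The lemma follows from Lemma \ref{free}, \eqref{first} and \eqref{second}.
\end{proof}

By \eqref{count} and Lemma \ref{average},
\[
n^2+n\ge2km+\frac{m_1+m_2+3m_3}2\ge\Big(2k+\frac12\Big)m.
\]
Since $e(G)=m+o(n^2)$, this proves Theorem \ref{allk}.\qed

\bigskip
\noindent{\bf Remarks.}
Our results do not decide Conjecture \ref{KNconj} for $3\le k\le25$, and we do not claim that $26$ is the first value for which it fails. For $k=3$, the bounds are now $\frac{n^2}8-o(n^2)\le f_3(n)\le\frac{2n^2}{13}+o(n^2)$. For large $k$, Corollary \ref{main} gives the order of the second term but not its constant. It would be interesting to know whether
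\[
k\log k\,\Big(\limsup_{n\to\infty}\frac{f_k(n)}{n^2}-\frac1{4k}\Big)
\]
converges as $k\to\infty$.

\end{document}
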